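# A pigeonhole proof of the dichotomy for counting small subgraphs in minor-closed classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Roth, Schmitt and Wellnitz classified the parameterized complexity of detecting and counting $k$-edge subgraphs that lie in a fixed minor-closed class. The known hardness proofs analyse homomorphism coefficients of Cayley graph expanders modulo a prime. We replace this analysis by a direct reduction from counting matchings. It interpolates a polynomial in the number $n$ of host vertices and evaluates it at $n=2k-1$, where the pigeonhole principle eliminates every subgraph that is not a matching. The proof uses no groups, expanders, treewidth or Möbius inversion. We also give short proofs of all the algorithmic parts of the classification.

## 1. Introduction

Graphs are finite and simple. We write $+$ for disjoint union and $M_k$ for the matching with $k$ edges. For $A\subseteq E(G)$, let $G[A]$ be the graph formed by the edges of $A$ and their ends, and let $v(A)$ be its number of vertices. For a graph class $\Phi$, put
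$$N_\Phi(G,k)=\#\{A\subseteq E(G): |A|=k,\ G[A]\in\Phi\}.$$
The problem $\#\mathrm{EdgeSub}(\Phi)$ asks for $N_\Phi(G,k)$, and $\mathrm{EdgeSub}(\Phi)$ asks whether it is positive. The parameter is $k$.

*FPT time* means time $h(k)|G|^{O(1)}$ with $h$ computable. An *FPTRAS* returns a $(1\pm\varepsilon)$-approximation with probability at least $1-\delta$, in time $h(k)\operatorname{poly}(|G|,1/\varepsilon,\log(1/\delta))$. A class is *proper* if it omits some graph. A minor-closed class has bounded matching number exactly when it omits some matching.

**Theorem 1** ([14], [11]). *Let $\Phi$ be minor-closed.*

1. *If $\Phi$ contains all graphs or has bounded matching number, then $\#\mathrm{EdgeSub}(\Phi)$ is solvable in FPT time.*
2. *Otherwise $\#\mathrm{EdgeSub}(\Phi)$ is $\#\mathrm{W}[1]$-hard. Unless the Exponential Time Hypothesis (ETH) fails, it cannot be solved in time $h(k)|G|^{o(k/\log k)}$ for any function $h$.*
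3. *$\#\mathrm{EdgeSub}(\Phi)$ always has an FPTRAS.*
4. *$\mathrm{EdgeSub}(\Phi)$ is always solvable in FPT time.*

### Previous proofs

This is the main theorem of Roth, Schmitt and Wellnitz [14], except that their ETH bound requires every forbidden minor to have a vertex of degree at least 3. Peyerimhoff, Roth, Schmitt, Stix and Vdovina [11] removed that restriction. The joint journal version is [12]. I know of no other proof.

The hardness proof in [14] expands a coloured count into homomorphism counts by Möbius inversion over a lattice of "fractures". It then applies complexity monotonicity [4] and hardness theorems for patterns of large treewidth. The main work is to show that the relevant coefficients are nonzero. This is done by listing the fixed points of $p$-group actions on toroidal grids and on Cayley graph expanders. The strengthening in [11] uses further expanders, built from arithmetic lattices in quaternion algebras. The algorithms in [14] use the Excluded Grid Theorem, Courcelle's theorem and the approximation scheme of [2].

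Two special cases were known earlier: matchings (see Curticapean and Marx [6]) and forests (Brand and Roth [3]).

### What is new

We prove all of Theorem 1 by a shorter and more elementary route. Part 2 comes from an unconditional reduction from the following standard problem.

In $\#\mathrm{PartitionedSub}$, the input is a graph $H$ with $k$ edges and no isolated vertices, a graph $G$, and a homomorphism $\pi:G\to H$. The task is to count the *copies* of $H$. A copy is a choice of one vertex $x_u\in\pi^{-1}(u)$ for each $u\in V(H)$ such that $x_ux_w\in E(G)$ whenever $uw\in E(H)$.

**Theorem 2.** *Let $\Phi$ be a proper minor-closed class that contains all matchings. There is an FPT Turing reduction from $\#\mathrm{PartitionedSub}$ to $\#\mathrm{EdgeSub}(\Phi)$ whose queries have polynomial size and parameter $\Theta(k)$.*

The reductions in [11, 14] start from special families of patterns $H$, whereas Theorem 2 applies to every pattern.

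Refutations of ETH were announced in October 2026 (see [10]). They would make the ETH clause of Theorem 1 vacuous. We make no use of them, and Theorem 2 transfers lower bounds on the exponent under any hypothesis.

The idea of isolating matchings by adding apex vertices and interpolating is due to Brand and Roth [3], for trees and forests. The new steps are Lemmas 4–6 and the pigeonhole argument in Proposition 7, which make this idea work for every minor-closed class.

### Results used without proof

We use the Chernoff bound and the following two theorems. The earlier proofs also rely on both sources.

**Graph Minor Theorem** [13]. *In every infinite sequence of graphs, some graph is a minor of a later one.*

It follows that every minor-closed class has finitely many forbidden minors, so membership is decidable. It also follows that there is no infinite chain $\Psi_1\supsetneq\Psi_2\supsetneq\cdots$ of minor-closed classes: apply the theorem to graphs $F_i\in\Psi_i\setminus\Psi_{i+1}$.

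**Marx's bound** ([8, Corollary 6.3]; see [5] for a short proof). *Unless ETH fails, the existence of a copy of $H$ in the sense above cannot be decided in time $h(H)|G|^{o(k/\log k)}$ for any function $h$.*

Marx's bound is needed only for the ETH clause.

## 2. Hardness

Throughout this section, $\Phi$ is a fixed proper minor-closed class containing all matchings. Constants may depend on $\Phi$.

### 2.1 Two facts about minor-closed classes

The first fact is classical. We include its usual proof.

**Lemma 3** (Mader [7]). *There is an integer $d$ such that every $n$-vertex graph in $\Phi$ has at most $dn$ edges and an independent set of size at least $n/d$.*

*Proof.* We show by induction on $t$ that a nonempty graph with $|E|\ge 2^t|V|$ has a $K_{t+1}$ minor. The case $t=0$ is trivial. For $t\geq1$, pass to a minor-minimal graph satisfying the hypothesis. Every edge lies in at least $2^t$ triangles, since otherwise we could contract it. The neighbours of any non-isolated vertex therefore induce a graph of minimum degree at least $2^t$. By induction that graph has a $K_t$ minor, which proves the claim.

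Take $t$ with $K_{t+1}\notin\Phi$, and put $d=2^{t+1}$. Every nonempty subgraph of a graph in $\Phi$ has average degree below $d$. This bounds the number of edges and gives a greedy $d$-colouring. ∎

**Lemma 4.** *There is a graph $B$ without isolated vertices such that the minor-closed class $\Psi=\{F: B+F\in\Phi\}$ contains $K_2$ and is closed under disjoint union.*

*Proof.* Call $B$ *admissible* if $B+M\in\Phi$ for every matching $M$. For example, $K_2$ is admissible. Each class $\Phi_B=\{F:B+F\in\Phi\}$ is minor-closed, so we can choose an admissible $B$ for which $\Psi=\Phi_B$ is minimal under inclusion. Clearly $K_2\in\Psi$. Replacing the isolated vertices of $B$ by isolated edges preserves admissibility and cannot enlarge $\Phi_B$. So we may assume that $B$ has no isolated vertices.

If $B+F$ is admissible, minimality gives $\Phi_{B+F}=\Psi$. In other words,
$$F+F'\in\Psi\quad\text{for all }F'\in\Psi. \tag{1}$$
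This applies when $F$ is a matching, so $\Psi$ is closed under adding matchings. Hence $B+F$ is admissible for every $F\in\Psi$, and (1) holds for every $F\in\Psi$. ∎

Fix $B$ and $\Psi$. Note that $\Psi\subseteq\Phi$, and that isolated vertices do not affect membership in $\Psi$.

### 2.2 A gadget that bounds the load of a vertex

A *gadget* is a graph $D$ with distinct vertices $s_1,\dots,s_j$, called *ports*. Write $[j]=\{1,\dots,j\}$. Given a graph $X$ and a map $\varphi:[j]\to V(X)$, let $X\cup_\varphi D$ be the graph $X+D$ together with the $j$ edges $s_i\varphi(i)$. Call $\varphi$ *good* if $X\cup_\varphi D\in\Psi$. The *load* of a vertex $x\in V(X)$ is $|\varphi^{-1}(x)|$.

**Lemma 5.** *There are an integer $r\ge1$ and a symmetric set $R\subseteq\{(a,b)\in\mathbb Z_{\ge0}^2:a+b\le r\}$ containing $(0,0)$ with the following property. Given $j\ge1$, one can compute a gadget $D_j$ with $j$ ports and size $O(j)$ such that:*

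*(a) For every $X$, a good map has all loads at most $r$.*

*(b) If $X$ is a matching plus isolated vertices, a map is good if and only if all loads are at most $r$ and the pair of loads at the ends of each edge of $X$ lies in $R$.*

*Proof.* For a graph $C$ with a root vertex, let $C^{(a)}$ consist of $a$ disjoint copies of $C$ and a new vertex, the *centre*, adjacent to the $a$ roots.

**Case 1: $C^{(r)}\in\Psi$ and $C^{(r+1)}\notin\Psi$ for some rooted graph $C$ and some $r\ge1$.**

Then $C^{(a)}\in\Psi$ if and only if $a\le r$. Let $D_j$ consist of $j$ disjoint copies of $C$, with their roots as ports. A vertex of load $a$ is the centre of a subgraph $C^{(a)}$ of $X\cup_\varphi D_j$. This proves (a).

Form $C^{(a,b)}$ by joining the centres of $C^{(a)}$ and $C^{(b)}$ by an edge, and put $R=\{(a,b):C^{(a,b)}\in\Psi\}$. This set is symmetric, and it contains $(0,0)$ because $K_2\in\Psi$. Contracting the joining edge gives $C^{(a+b)}$, so $a+b\le r$ on $R$.

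In (b), the graph $X\cup_\varphi D_j$ is the disjoint union of one $C^{(a,b)}$ for each edge of $X$ and one $C^{(a)}$ for each isolated vertex, where $a$ and $b$ are the loads. So (b) follows from Lemma 4.

**Case 2: for every rooted graph $C$, if $C^{(1)}\in\Psi$ then $C^{(a)}\in\Psi$ for all $a$.**

A graph with a leaf $\ell$ has the form $C^{(1)}$ with centre $\ell$. Attaching $a$ new leaves to $\ell$ gives a subgraph of $C^{(a+1)}$. Therefore
$$\Psi\text{ is closed under attaching any number of new leaves to a leaf.} \tag{2}$$

Put $r=1$ and $R=\{(0,0),(1,0),(0,1)\}$. For a graph $F$, let $F^+$ be $F$ with one new leaf attached to every vertex. Choose an edge-maximal graph $F$ on $dj$ vertices subject to $F^+\in\Psi$. The edgeless graph satisfies this condition, so $F$ can be found greedily. By Lemma 3, $F$ has $O(j)$ edges and contains $j$ pairwise non-adjacent vertices $s_1,\dots,s_j$. Let $D_j=F^+$ with these ports.

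Suppose that $i\ne i'$ and that $\varphi(i)$ and $\varphi(i')$ are equal or adjacent. Then there is a path from $s_i$ to $s_{i'}$ through $X$. Contracting it to an edge exhibits $(F\cup\{s_is_{i'}\})^+$ as a minor of $X\cup_\varphi D_j$. By the maximality of $F$, the map $\varphi$ is not good. This proves (a) and the "only if" part of (b).

Conversely, assume the load conditions of (b). Apart from components $K_1$ and $K_2$, the graph $X\cup_\varphi D_j$ is $F^+$ with an extra path of length 1 or 2 hanging from each port. We build it from $F^+$ one port at a time. Let $\ell$ be the leaf that was added at $s_i$. Attach two new leaves to $\ell$, attach a further leaf to one of these if the path has length 2, and contract $s_i\ell$. By (2), every step stays in $\Psi$. So $\varphi$ is good. ∎

### 2.3 Counting good maps

For a graph $X$ and an integer $t\ge0$, let $P_{X,j}(t)$ be the number of good maps $[j]\to V(X+tK_1)$ for the gadget $D_j$. Unused isolated vertices do not affect goodness, so
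$$P_{X,j}(t)=\sum_{i=0}^j c_i\binom ti,$$
where $c_i$ counts the good maps into $X+iK_1$ that use all $i$ added vertices. Thus $P_{X,j}$ is a polynomial of degree at most $j$, and we may evaluate it at $t=-1$.

**Lemma 6.** *Given $k\ge1$, one can find $j$ with $r(2k-1)<j\le 2rk$ and $P_{M_k,j}(-1)\ne0$.*

*Proof.* Put
$$f(z)=\sum_{a=0}^r\frac{z^a}{a!},\qquad g(z)=\sum_{(a,b)\in R}\frac{z^{a+b}}{a!\,b!}.$$
There are $j!/\prod_x a_x!$ maps with prescribed loads $a_x$ summing to $j$. So Lemma 5(b) gives, for all $t\ge0$,
$$P_{M_k,j}(t)=j!\,[z^j]\;g^kf^t. \tag{3}$$
Since $f(0)=1$, the power series identity $f^t=\sum_{i\ge0}\binom ti(f-1)^i$ holds for every integer $t$. Only terms with $i\le j$ contribute to (3). Both sides of (3) are therefore polynomials in $t$, and (3) also holds at $t=-1$.

Write $g^k/f=\sum_j q_jz^j$. The $q_j$ are computable, so it suffices to show that they do not vanish for all $r$ values of $j$ in the stated range. Suppose they do. Since $\deg g^k\le rk$, for $j>2rk$ we have
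$$q_j=-\sum_{a=1}^r\frac{q_{j-a}}{a!}.$$
Hence all later $q_j$ vanish too, and $f$ divides $g^k$.

The polynomial $f$ has no repeated complex root, because $f-f'=z^r/r!$ and $f(0)\neq0$. So $f$ divides $g$. As $\deg g\le r=\deg f$ and $g(0)=f(0)=1$, this forces $g=f$. But the coefficient of $z$ is $1$ in $f$, and it is $0$ or $2$ in $g$ because $R$ is symmetric. This is a contradiction. ∎

### 2.4 The reduction

In an edge-coloured graph, a set of edges is *colourful* if it has exactly one edge of each colour.

**Proposition 7.** *Let the edges of $G$ be coloured with $k$ colours. The colourful matchings of $G$ can be counted in FPT time, using queries to $\#\mathrm{EdgeSub}(\Phi)$ that have $|V(G)|+O(k)$ vertices and parameter $\Theta(k)$.*

*Proof.* Take $j$ from Lemma 6. For $n\ge|V(G)|$, build an edge-coloured graph $G_n$ as follows.

- Add isolated vertices to $G$ until it has $n$ vertices. Call this vertex set $W$.
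- Add disjoint copies of $B$ and $D_j$, giving each of their edges its own new colour.
- For each $i\in[j]$, join $s_i$ to all of $W$, using one new colour for these $n$ edges.

The number of colours is $K=k+|E(B)|+|E(D_j)|+j=\Theta(k)$.

Let $Z(n)$ count the colourful edge sets of $G_n$ that form a graph in $\Phi$. A set of $K$ edges is colourful if and only if it misses no colour. By inclusion–exclusion,
$$Z(n)=\sum_{J\subseteq[K]}(-1)^{|J|}N_\Phi(G_n-J,\,K),$$
where $G_n-J$ is $G_n$ without the edges whose colours lie in $J$. So the oracle lets us compute $Z(n)$.

A colourful set in $G_n$ consists of all edges of $B$ and $D_j$, a colourful set $A$ in $G$, and the edges $s_i\varphi(i)$ for a map $\varphi:[j]\to W$. By the definition of $\Psi$, it forms a graph in $\Phi$ if and only if $\varphi$ is good for $X=(W,A)$. Hence
$$Z(n)=\sum_{A\text{ colourful in }G}P_{G[A],j}\bigl(n-v(A)\bigr).$$
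The right side is a polynomial in $n$ of degree at most $j$. Interpolate it from $n=|V(G)|,\dots,|V(G)|+j$, and evaluate it at $n=2k-1$. There are two kinds of term.

- **$A$ is not a matching.** Then $v(A)\le2k-1$, so the argument $n-v(A)$ is nonnegative. The term therefore counts good maps from $[j]$ into a graph with $2k-1$ vertices. Since $j>r(2k-1)$, every such map has a load above $r$. By Lemma 5(a), the term is $0$.
- **$A$ is a matching.** Then $v(A)=2k$, and the term is $P_{M_k,j}(-1)$.

Dividing the value by $P_{M_k,j}(-1)\ne0$ gives the number of colourful matchings. ∎

Counting colourful matchings is known to be hard [6]. To be self-contained we prove this too, by an interpolation form of the argument in [4].

**Proof of Theorem 2.** Given $\pi:G\to H$, colour each edge $xy$ of $G$ by the edge $\pi(x)\pi(y)$ of $H$. Replace every vertex of $G$ by $t$ twins, and every edge by a $K_{t,t}$ of the same colour.

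A colourful matching in the new graph is specified by a colourful set $A$ in $G$ and, for each vertex $x$, an assignment of distinct twins of $x$ to the edges of $A$ at $x$. The number of colourful matchings is therefore
$$Q(t)=\sum_{A\text{ colourful in }G}\ \prod_{x\in V(G[A])}t(t-1)\cdots(t-\deg_A(x)+1).$$
This polynomial has degree at most $2k$. Proposition 7 lets us interpolate it from $t=1,\dots,2k+1$.

The term of $A$ is divisible by $t^{v(A)}$. Since $A$ touches every class $\pi^{-1}(u)$, we have $v(A)\ge|V(H)|$, with equality exactly when $A$ is the edge set of a copy of $H$. So the coefficient of $t^{|V(H)|}$ in $Q$ is the number of copies times the nonzero integer
$$\prod_{u\in V(H)}(-1)^{\deg(u)-1}(\deg(u)-1)!.$$
Dividing by this integer completes the reduction. ∎

**Proof of Theorem 1(2).** Given a graph $G_0$ and $q\geq 2$, take $H=K_q$. Let $G$ have vertex set $[q]\times V(G_0)$, with $(u,x)$ adjacent to $(w,y)$ when $u\ne w$ and $xy\in E(G_0)$. Let $\pi$ be the first projection. The number of copies of $H$ is $q!$ times the number of $q$-cliques in $G_0$. So Theorem 2 gives $\#\mathrm{W}[1]$-hardness.

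By Theorem 2, an algorithm for $\#\mathrm{EdgeSub}(\Phi)$ with running time $h(k)|G|^{o(k/\log k)}$ gives one of the same form for $\#\mathrm{PartitionedSub}$. By Marx's bound, ETH then fails. ∎

## 3. The algorithms

Now let $\Phi$ be any minor-closed class, and put $n=|V(G)|$ and $m=|E(G)|$. The techniques in this section are standard. The vertex-cover algorithm is as in [6], the sampling argument follows [9, 14], and colour-coding is from [1], applied to approximate counting in [2].

Let $\operatorname{emb}(H,G)$ be the number of injective homomorphisms from $H$ to $G$. Then
$$N_\Phi(G,k)=\sum_H\frac{\operatorname{emb}(H,G)}{|\operatorname{Aut}(H)|}, \tag{4}$$
where $H$ ranges over the isomorphism types of $k$-edge graphs in $\Phi$ without isolated vertices. These graphs have at most $2k$ vertices and can be listed in time depending only on $k$.

**Proof of Theorem 1(1).** If $\Phi$ contains all graphs, the answer is $\binom mk$.

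Suppose that $M_s\notin\Phi$. In each $H$ in (4), the ends of a maximal matching form a vertex cover $S$ with $|S|<2s$. Try each of the at most $n^{2s}$ injective edge-preserving maps from $S$ to $G$. Sort the unused vertices of $G$ into at most $2^{2s}$ classes according to their neighbourhoods in the image.

The vertices of $H-S$ are independent. For each assignment of them to classes with the required neighbours, the number of injective extensions is a product of falling factorials of the class sizes. Summing these products gives $\operatorname{emb}(H,G)$ in FPT time. ∎

**Proof of Theorem 1(4).** If $\Phi$ omits a matching, use part 1. Otherwise find a maximal matching in $G$. If it has at least $k$ edges, answer yes.

If not, its ends form a vertex cover of size less than $2k$. The other vertices fall into at most $2^{2k}$ classes according to their neighbourhoods. Delete all but $2k$ vertices from each larger class. This preserves the answer, since a solution has at most $2k$ vertices. The remaining graph has size bounded in terms of $k$, so brute force finishes the task. ∎

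**Proof of Theorem 1(3).** If $\Phi$ omits a matching, use part 1. Otherwise we use the Chernoff bound in the following form. Let $0<\varepsilon,\delta<1$, and let $Y$ be a random variable with $0\le Y\le c\,\mathbb E Y$. Then the mean of $\lceil3c\varepsilon^{-2}\ln(2/\delta)\rceil$ independent samples lies in $(1\pm\varepsilon)\mathbb EY$ with probability at least $1-\delta$.

It therefore suffices to sample such a $Y$ in FPT time, with $\mathbb EY=N_\Phi(G,k)$ and $c$ computable from $k$. (For an integer output, use $\varepsilon/2$ and round.)

*Suppose that $\Phi$ contains all stars and all matchings.* If $m<2k^2$, use brute force. Otherwise choose a uniformly random $k$-set $A\subseteq E(G)$. Let $Y=\binom mk$ if $G[A]\in\Phi$, and $Y=0$ otherwise.

Any $2k^2$ edges include a star or a matching with $k$ edges. Indeed, if they did not, the fewer than $2k$ ends of a maximal matching, each of degree below $k$, would cover them all. We can view $A$ as a random $k$-subset of a random $2k^2$-subset of $E(G)$. Hence $G[A]\in\Phi$ with probability at least $1/\binom{2k^2}{k}$, and $c=\binom{2k^2}{k}$ works.

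*Suppose that $\Phi$ omits a star $K_{1,s}$.* For each $H$ in (4), put $p=|V(H)|$ and label the vertices of $G$ independently and uniformly by vertices of $H$. Let $Y_H$ be $p^p$ times the number of homomorphisms $H\to G$ that send every vertex $u$ to a vertex labelled $u$.

These homomorphisms are injective, and each injective homomorphism qualifies with probability $p^{-p}$. So $\mathbb EY_H=\operatorname{emb}(H,G)$ and $Y_H\le p^p\,\mathbb EY_H$. Thus $Y=\sum_HY_H/|\operatorname{Aut}(H)|$ works with $c=(2k)^{2k}$.

It remains to compute $Y_H$. The homomorphism count is a product over the components of $H$. In a component, each breadth-first layer has at most $s$ vertices, since otherwise contracting the earlier layers would give a $K_{1,s}$ minor. Every edge lies within a layer or joins consecutive layers. Dynamic programming over the layers, with the at most $n^s$ maps of the current layer as states, computes the count in time $k^{O(1)}n^{O(s)}$. ∎

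## References

1. N. Alon, R. Yuster, U. Zwick. Color-coding. *J. ACM* 42 (1995), 844–856.
2. V. Arvind, V. Raman. Approximation algorithms for some parameterized counting problems. *ISAAC 2002*.
3. C. Brand, M. Roth. Parameterized counting of trees, forests and matroid bases. *CSR 2017*; arXiv:1611.01823.
4. R. Curticapean, H. Dell, D. Marx. Homomorphisms are a good basis for counting small subgraphs. *STOC 2017*.
5. R. Curticapean, S. Döring, D. Neuen, J. Wang. Can you link up with treewidth? *STACS 2025*.
6. R. Curticapean, D. Marx. Complexity of counting subgraphs: only the boundedness of the vertex-cover number counts. *FOCS 2014*; arXiv:1407.2929.
7. W. Mader. Homomorphieeigenschaften und mittlere Kantendichte von Graphen. *Math. Ann.* 174 (1967), 265–268.
8. D. Marx. Can you beat treewidth? *Theory of Computing* 6 (2010), 85–112.
9. K. Meeks. The challenges of unbounded treewidth in parameterised subgraph counting problems. *Discrete Appl. Math.* 198 (2016); arXiv:1402.5857.
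10. MIT Hardness Group, J. Brunner, E. D. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650 (2026).
11. N. Peyerimhoff, M. Roth, J. Schmitt, J. Stix, A. Vdovina. Parameterized (modular) counting and Cayley graph expanders. *MFCS 2021*; arXiv:2104.14596.
12. N. Peyerimhoff, M. Roth, J. Schmitt, J. Stix, A. Vdovina, P. Wellnitz. Parameterized counting and Cayley graph expanders. *SIAM J. Discrete Math.* 37 (2023), 405–486.
13. N. Robertson, P. D. Seymour. Graph Minors XX: Wagner's conjecture. *J. Combin. Theory Ser. B* 92 (2004), 325–357.
14. M. Roth, J. Schmitt, P. Wellnitz. Detecting and counting small subgraphs, and evaluating a parameterized Tutte polynomial: lower bounds via toroidal grids and Cayley graph expanders. *ICALP 2021*; arXiv:2011.03433.
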